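\documentclass[11pt]{amsart}
\calclayout
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{observation}[theorem]{Observation}
\numberwithin{equation}{section}

\DeclareMathOperator{\Nil}{Nil}
\DeclareMathOperator{\rk}{rank}
\newcommand{\spn}[1]{\langle #1\rangle}

\begin{document}

\title{On Waring's problem for matrices with a matrix coefficient}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11P05, 15A24; Secondary 15A21, 15A83}

\begin{abstract}
Let $F$ be an algebraically closed field whose characteristic does not divide $k$. We determine all $B\in M_n(F)$ for which every $n\times n$ matrix has the form $X^k+BY^k$. The answer depends only on the nullity $r$ of $B$. If $r\neq2$, the known necessary condition $n>k(r-1)$ is sufficient. If $r=2$, exactly one more condition is needed, namely $3k\le 2n+2$. This answers a question of Saini and extends the classification, previously known for $n\le6$, to all $n$.
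\end{abstract}

\maketitle

\section{Introduction}

\emph{Waring's problem for matrices} asks how many $k$-th powers are needed to express every element of a matrix ring; we refer to \cite{BM} for a survey of problems of this type. Over an algebraically closed field $F$, two summands suffice. The question becomes more delicate when the summands carry matrix coefficients. Maps of this kind were studied for $2\times2$ matrices by Panja, Saini and Singh \cite{PSS}. If one of the two coefficients is invertible, we can divide by it and arrive at
\[
\omega_B\colon M_n(F)\times M_n(F)\to M_n(F),\qquad \omega_B(X,Y)=X^k+BY^k .
\]

Let $r$ be the nullity of $B$. It is known that $\omega_B$ can be surjective only if
\begin{equation}\label{eq:nec}
n>k(r-1);
\end{equation}
see \cite{Sa} and the references there. Saini \cite{Sa} completed the classification of surjective maps $\omega_B$ in orders five and six, and showed that for every $n\ge6$ the condition \eqref{eq:nec} fails to be sufficient. For nullity two, the same paper settles the exponent $k=n-1$ and asks \cite[Question~6.1]{Sa}: if $n\ge7$ and $2\le k\le n-2$, for which $B$ of nullity two is $\omega_B$ surjective?

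We give the classification for all orders, exponents and nullities.

\begin{theorem}\label{th:main}
Let $k\ge2$, let $F$ be an algebraically closed field whose characteristic does not divide $k$, and let $B\in M_n(F)$ have nullity $r$.
\begin{enumerate}
\item If $r\ne2$, then $\omega_B$ is surjective if and only if $n>k(r-1)$.
\item If $r=2$, then $\omega_B$ is surjective if and only if $n>k$ and $3k\le2n+2$.
\end{enumerate}
\end{theorem}

Part (2) answers Saini's question. Part (1) shows that nullity two is the only case in which \eqref{eq:nec} is not sufficient. Although surjectivity is a priori a property of the similarity class of $B$, it turns out to depend only on the rank. Since $n>k$ implies $3k\le2n+2$ for $k\le4$, the statement is particularly simple for small exponents.

\begin{corollary}
Let $k\in\{2,3,4\}$, let $F$ be as above, and let $A,B\in M_n(F)$ with $A$ invertible and $B$ of nullity $r$. Every matrix in $M_n(F)$ has the form $AX^k+BY^k$ if and only if $n>k(r-1)$.
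\end{corollary}

Let us describe the difficulty. The equation $C=X^k+BY^k$ prescribes $X^k$ modulo the image of $B$, and this can force a long nilpotent Jordan block. In a $k$-th power, such a block needs $k-1$ companions of nearly the same size. Creating them may in turn force long blocks in $Y^k$, which need companions of their own. Our main tool, Theorem~\ref{th:key}, stops this process. One can add blocks of any sizes $p_i\ge2$ to the first summand so that the second summand receives either only blocks of size one, or a matching block of size $p_i$ or $p_i-1$ for every $i$. Nullity two is exceptional because there may be room only for companions of size one.

The necessity of the conditions is proved in Section~\ref{se:obstructions}. Their sufficiency is proved in Section~\ref{se:proof} for $r\ne2$ and in Section~\ref{se:two} for $r=2$. We do not treat characteristics dividing $k$, or the case of two singular coefficients.

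\section{Preliminaries}\label{se:prelim}

Throughout, $F$ and $k$ are as in Theorem~\ref{th:main}, and all vector spaces are finite-dimensional over $F$. Angle brackets denote linear span. A property holds for \emph{generic} elements of an affine space if it holds on a nonempty Zariski open subset. Finitely many such properties can be satisfied simultaneously. In particular, two subspaces of the same dimension have a common complement.

\subsection{Partitions and \texorpdfstring{$k$}{k}-th powers}

The \emph{type} of an operator is the partition formed by the sizes of its Jordan blocks with eigenvalue zero. We write $|\lambda|$ for the sum of the parts of $\lambda$, and $\lambda\cup\mu$ for the union of the multisets of parts. The partition $\lambda+\mu$ has parts $\lambda_i+\mu_i$, where both sequences are non-increasing and padded with zeros. Exponents denote repeated parts.

\begin{definition}
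A partition is \emph{admissible} if, after adding zeros, its parts can be divided into $k$-tuples such that the entries of each tuple differ by at most one.
\end{definition}

The following criterion is classical; see, e.g., \cite{Ps}.

\begin{lemma}\label{le:power}
An operator is a $k$-th power if and only if its type is admissible.
\end{lemma}
\begin{proof}
By the Fitting decomposition, we may treat the invertible and the nilpotent part separately. An invertible operator has a $k$-th root, because $t$ has a $k$-th root in $F[t]/(t-\alpha)^m$ for $\alpha\ne0$ by Hensel's lemma. The $k$-th power of a nilpotent Jordan block of size $m$ splits according to the residues of the indices modulo $k$. Its type is the $k$-tuple with sum $m$ whose entries differ by at most one.
\end{proof}

\begin{observation}\label{ob:adm}
The following facts are immediate from the definition.
\begin{enumerate}
\item If $\lambda$ is admissible and has a part $m\ge2$, then $\lambda$ has at least $k$ parts and $|\lambda|>k(m-1)$.
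\item Every partition $(1^j)$, $j\ge0$, is admissible.
\item A partition with all parts at most $2$ is admissible if it has at least $k$ parts and at most $k$ of them equal $2$.
\end{enumerate}
\end{observation}

We also need a standard fact about extensions, cf.\ \cite[Ch.~II]{Ma}.

\begin{lemma}\label{le:genext}
Let $S\subset X$ be vector spaces, and let $J$ and $J'$ be nilpotent operators of types $\lambda$ and $\mu$ on $S$ and $X/S$. A generic operator on $X$ which restricts to $J$ and induces $J'$ has type $\lambda+\mu$.
\end{lemma}
\begin{proof}
Joining the $i$-th Jordan chain of $J'$ to the $i$-th chain of $J$, for all $i$, gives an operator of type $\lambda+\mu$. For any nilpotent operator, the sum of the $i$ largest parts of its type is the largest dimension of an invariant subspace generated by $i$ vectors. For such a subspace of $X$, both its image in $X/S$ and its intersection with $S$ are generated by $i$ vectors, as $F[t]$ is a principal ideal domain. Hence every possible type is dominated by $\lambda+\mu$. Equivalently, the type $\lambda+\mu$ maximises the ranks of all powers, and this is an open condition.
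\end{proof}

\subsection{Partial operators}

A \emph{partial operator} on $V$ is a linear map $T\colon D\to V$, where $D\subset V$ is a subspace. Let $\Nil(T)$ be the largest $T$-invariant subspace of $D$ on which $T$ is nilpotent. The \emph{type} of $T$ is the type of its restriction to $\Nil(T)$; its number of parts is $\dim\ker T$. Put
\[
W(T)=\Nil(T)+TD .
\]
Completions of partial operators are well understood \cite{Za}, but we use only the following two elementary lemmas.

\begin{lemma}\label{le:nil}
Let $N\subset D$ be a $T$-invariant subspace on which $T$ is nilpotent. Then $\dim(N+TD)\le\dim D$, with equality if and only if $N=\Nil(T)$. In particular, $\dim W(T)=\dim D$.
\end{lemma}
\begin{proof}
The induced map $D/N\to V/N$ has image $(N+TD)/N$, and it is injective if and only if $N=\Nil(T)$.
\end{proof}

\begin{lemma}\label{le:extend}
Let $T\colon D\to V$ be a partial operator.
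\begin{enumerate}
\item If $v\notin D$ and $w\notin W(T)$, then extending $T$ by $v\mapsto w$ does not change its type.
\item If $N\cap D=N\cap W(T)=0$ and we extend $T$ by a nilpotent operator of type $\tau$ on $N$, then the new type is the union of the old one with $\tau$.
\end{enumerate}
\end{lemma}
\begin{proof}
Apply Lemma~\ref{le:nil} to $\Nil(T)$ in (1) and to $\Nil(T)\oplus N$ in (2).
\end{proof}

\subsection{Partial solutions}\label{ss:partial}

Transposition preserves nullity and $k$-th powers. We may therefore study the equation
\begin{equation}\label{eq:main}
C=M+ZB
\end{equation}
for operators on $V=F^n$. We call $C$ \emph{representable} if \eqref{eq:main} has a solution in which $M$ and $Z$ are $k$-th powers. Put $K=\ker B$, so that $\dim K=r$.

A \emph{partial solution} is a partial operator $M\colon D\to V$ such that $K\subset D$ and $M=C$ on $K$. It determines a partial operator
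\[
Z\colon BD\to V,\qquad Z(Bv)=Cv-Mv .
\]

\begin{proposition}\label{pr:complete}
Suppose that there is a partial solution for which $M$ has type $\lambda$ and $Z$ has type $\mu$. If $\lambda$ is admissible and $\mu\cup\tau$ is admissible for some partition $\tau$ with $|\tau|\le r$, then $C$ is representable.
\end{proposition}
\begin{proof}
If $D\ne V$, take $v\notin D$. Then $Bv\notin BD$, since $K\subset D$. Choose $Mv$ outside the two proper affine subspaces $W(M)$ and $Cv+W(Z)$. By Lemma~\ref{le:extend}~(1), neither type changes. Repeating this, we reach $D=V$.

Now $BV$ and $W(Z)$ both have codimension $r$, so some subspace of dimension $|\tau|$ meets both trivially. By Lemma~\ref{le:extend}~(2) and then (1), $Z$ extends to an operator on $V$ of type $\mu\cup\tau$. This does not affect $ZB$, and Lemma~\ref{le:power} applies.
\end{proof}

\section{Two obstructions}\label{se:obstructions}

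The first obstruction is the known condition \eqref{eq:nec}. We include its short proof.

\begin{proposition}\label{pr:first}
If every $C$ is representable, then $n>k(r-1)$.
\end{proposition}
\begin{proof}
We may assume $r\ge2$. Let $C$ act on $K$ as a nilpotent Jordan block. Since $M=C$ on $K$, the type of $M$ has a part of size at least $r$. Now use Observation~\ref{ob:adm}~(1).
\end{proof}

The second one contains the case $k=n-1$, $n\ge6$, treated in \cite{Sa}.

\begin{proposition}\label{pr:second}
If $r=2$, $k<n$ and $3k\ge2n+3$, then some $C$ is not representable.
\end{proposition}
\begin{proof}
Put $c=n-k\ge1$. The hypothesis says $k-2\ge2c+1$. Let $\kappa_1,\kappa_2$ be a basis of $K$. Choose a subspace $L$ of dimension $c+2$ with $L\cap K=\spn{\kappa_1}$. As
\[
\dim(BL+\spn{\kappa_1})\le c+2\le k-2,
\]
there is a subspace $R$ of dimension $k-2=n-\dim L$ containing $BL$ and $\kappa_1$. Take an operator $C$ with kernel $L$, image $R$, and $C\kappa_2=\kappa_1$.

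Suppose that $C=M+ZB$, where $M$ and $Z$ are $k$-th powers. The type of $M$ has a part of size at least $2$, so $N=\ker M$ has dimension at least $k$. Hence
\[
\rk Z\ge\rk C-\rk M\ge k-2-c\ge c+1 .
\]
Thus $\dim\ker Z<k$, and by Observation~\ref{ob:adm}~(1), the type of $Z$ has no part larger than $1$. That is, $\ker Z\cap ZV=0$.

On $N$ we have $ZB=C$. Therefore $B(N\cap L)\subset\ker Z$ and $CN\subset ZV$. Both of these subspaces lie in $R$, and the sum of their dimensions is
\[
\bigl(\dim(N\cap L)-1\bigr)+\bigl(\dim N-\dim(N\cap L)\bigr)\ge k-1>\dim R .
\]
So they intersect nontrivially, a contradiction.
\end{proof}

\section{The main proof}\label{se:proof}

The key result does not involve $k$, and we state it for an arbitrary pair of linear maps.

\begin{theorem}\label{th:key}
Let $U\subset V$ be vector spaces, and let $B,C\colon U\to V$ be linear maps with $B$ injective. Let $p_1\ge\dots\ge p_h\ge2$ be integers with sum $\dim U$. Then there is a nilpotent operator $M$ on $U$ of type $(p_1,\dots,p_h)$ such that the partial operator
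\[
Z\colon BU\to V,\qquad ZB=C-M,
\]
has one of the following types, for some $j\ge0$:
\begin{enumerate}
\item $(1^j)$;
\item $(p_1',\dots,p_h')\cup(1^j)$, where $p_i'\in\{p_i-1,p_i\}$ for every $i$.
\end{enumerate}
\end{theorem}

Until the end of its proof, $U$, $V$, $B$, $C$ are as in the theorem, and
\[
a=\dim CU,\qquad L=\ker C\subset U .
\]
We shall define $M$ by choosing its Jordan basis, and identify $\Nil(Z)$ by the dimension count of Lemma~\ref{le:nil}. Being a basis and satisfying the count are both open conditions on the chosen vectors. It is therefore enough to satisfy each of them separately, and for the count we may use tuples which are not bases.

\subsection{Blocks of size two}

\begin{lemma}\label{le:indep}
Let $W\subset V$ be a subspace and $f\ge0$ an integer such that
\[
\dim W+2f\le\dim U\qquad\text{and}\qquad\dim(CU+W)/W\ge f .
\]
Then there are $x_1,y_1,\dots,x_f,y_f\in U$ such that the $2f$ vectors $Cx_i$, $Cy_i-x_i$ are independent modulo $W$.
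\end{lemma}
\begin{proof}
Write $\min\{2f,\dim(CU+W)/W\}=f+s$, so $0\le s\le f$. For a generic choice, the vectors $Cx_1,\dots,Cx_f,Cy_1,\dots,Cy_s$ are independent modulo $W$. If $s<f$, then
\[
\dim(CU+W)=\dim W+f+s\le\dim U-(f-s),
\]
so generically $x_{s+1},\dots,x_f$ are also independent modulo $CU+W$. Put $y_i=0$ for $i>s$, and replace $y_i$ by $\alpha y_i$ for $i\le s$. The required independence then holds for all but finitely many $\alpha\in F$.
\end{proof}

\begin{proposition}\label{pr:core}
Suppose that $\dim U=2h$ and $a\le h$. Then there is an operator $M$ on $U$ of type $(2^h)$ such that the type of $Z$ has at least $h$ parts, all of size at most $2$.
\end{proposition}
\begin{proof}
Let $E=L\cap CU$ and $e=\dim E$. Choose $Y\subset U$ which $C$ maps isomorphically onto $E$. Then $L\oplus Y$ has dimension $2h-a+e$. We shall put $M=C$ on $Y$, which gives $e$ Jordan chains contributing two vectors each to $\ker Z$. This allows us to leave $f\le e$ other chains unconstrained.

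\smallskip
\emph{Step 1: the choice of $f$.}
Put $H=CU+B(L\oplus Y)$. Since $\dim L\ge h$, we can choose subspaces
\[
E=N_{h-e}\subset\dots\subset N_1\subset N_0\subset L,\qquad\dim N_f=h-f,
\]
by adding one vector at a time. We take each new vector outside the sum of $H$ and the preceding subspace whenever this is possible. For $0\le f\le h-e$, define
\begin{align*}
P_f&=N_f\oplus Y, & D_f&=\{v\in U: Cv\in N_f+BP_f\},\\
b_f&=2h-\dim D_f, & \delta_f&=2h-\dim(CU+N_f+BD_f).
\end{align*}
The numbers $b_f$ are non-decreasing in $f$. Since $D_f\supset L\oplus Y$ and $B$ is injective,
\begin{equation}\label{eq:d1}
\delta_f\le b_f\le a-e .
\end{equation}
By the choice of $N_f$, there are two possibilities. Either $H+N_f$ contains $CU+L$, which has dimension $2h-e$, or
\[
\dim(H+N_f)=\dim H+h-e-f\ge3h-a-f\ge2h-f .
\]
Consequently,
\begin{equation}\label{eq:d2}
\delta_f\le\max\{e,f\}.
\end{equation}
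By \eqref{eq:d1} and \eqref{eq:d2}, the inequality $\delta_f\le f$ holds for $f=\min\{e,a-e\}\le h-e$. From now on, let $f$ be the least index for which it holds. Then $f\le e$. Also $f\le b_f$, because for $f>0$ we have $b_f\ge b_{f-1}\ge\delta_{f-1}\ge f$.

We drop the index $f$ from $N_f$, $P_f$, $D_f$, $b_f$, and put
\[
Q=N+BP,\qquad g=\dim Q/BP,\qquad t=h-e-b,\qquad m=h-e-f .
\]
Then $0\le t\le m$ and $\dim P=h-f+e$. By the definition of $D$, we have $\dim(CU+Q)/Q=b$. Hence $\dim(CU+Q)=\dim P+g+b$, and $\delta_f\le f$ becomes
\begin{equation}\label{eq:room}
\dim(CU+Q+BD)\ge\dim(CU+Q)+t-g .
\end{equation}

\smallskip
\emph{Step 2: three open conditions.}
Consider the affine space of tuples
\[
u_1,\dots,u_t\in D,\quad u_{t+1},\dots,u_m\in U,\quad v_1,\dots,v_m\in N,\quad x_1,y_1,\dots,x_f,y_f\in U .
\]
Put $z_i=Cu_i-v_i$, and note that $z_i\in Q$ for $i\le t$. Let $\varphi\colon F^t\to Q/BP$ send the $i$-th standard vector to the class of $z_i$, and put
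\[
G=P+\Bigl\{\sum_{i\le t}\gamma_iu_i:\gamma\in\ker\varphi\Bigr\}.
\]
We impose the following conditions.
\begin{enumerate}
\item[(i)] The vectors $u_i$, $x_i$, $y_i$ form a basis of $U/P$.
\item[(ii)] The vectors $v_i$ form a basis of $N/E$.
\item[(iii)] The map $\varphi$ has rank $\min\{t,g\}$, and the span of $BG$ and all the vectors $z_i$, $Cx_i$, $Cy_i-x_i$ has dimension at least $2h$.
\end{enumerate}
All three are open; for (iii), note that $\ker\varphi$ forms a vector bundle over the open set where $\varphi$ has maximal rank. Condition (i) can be satisfied because $\dim U/P=m+2f$ and $\dim D/P=t+f$. Condition (ii) can be satisfied because $\dim N/E=m$.

To satisfy (iii), put $s=\max\{0,t-g\}$. By \eqref{eq:room}, we can choose $u_1,\dots,u_t\in D$ so that $Bu_1,\dots,Bu_s$ are independent modulo $CU+Q$. Since $N$ maps onto $Q/BP$, we can then choose $v_1,\dots,v_t$ so that $z_1,\dots,z_s\in BP$ and $z_{s+1},\dots,z_t$ are independent modulo $BP$. Now $\varphi$ has maximal rank, $G=P+\spn{u_1,\dots,u_s}$, and
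\[
W_0=BG+\spn{z_1,\dots,z_t}
\]
has dimension $\dim P+t$. As $W_0\subset Q+\spn{Bu_1,\dots,Bu_s}$, the space $CU$ has dimension at least $b$ modulo $W_0$. For the $b-f$ indices $t<i\le m$, take $v_i=0$ and choose $u_i$ so that the vectors $z_i=Cu_i$ are independent modulo $W_0$. Then $W=W_0+\spn{z_{t+1},\dots,z_m}$ has dimension $2h-2f$, and $CU$ has dimension at least $f$ modulo $W$. Lemma~\ref{le:indep} provides $x_i$, $y_i$ for which (iii) holds.

\smallskip
\emph{Step 3: the operator.}
Take a tuple satisfying (i), (ii) and (iii), and define
\[
M|_N=0,\qquad M|_Y=C|_Y,\qquad Mu_i=v_i,\qquad My_i=x_i,\qquad Mx_i=0 .
\]
Then $M^2=0$ and $\rk M=e+m+f=h$. Further, $C-M$ vanishes on $P$ and maps $G$ into $BP$. So $BG$ is $Z$-invariant and $Z^2=0$ on it. By (iii) and Lemma~\ref{le:nil}, $\Nil(Z)=BG$. Finally, $\dim\ker Z\ge\dim P=h-f+e\ge h$.
\end{proof}

\subsection{Blocks of arbitrary size}

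\begin{proof}[Proof of Theorem~\ref{th:key}]
Put $q=\max\{0,h-a\}$. We distinguish two cases.

\smallskip
\emph{Case 1: there are $x_1,\dots,x_q\in L$ such that the $2q$ vectors $x_i$, $Bx_i$ are independent modulo $CU$.} This includes the case $q=0$.

Consider tuples $x_{i,j}\in U$, where $1\le i\le h$ and $1\le j\le p_i$, with $x_{i,1}\in L$ for $i\le q$. Put
\[
w_{i,1}=\begin{cases}Bx_{i,1}&\text{if }i\le q,\\ Cx_{i,1}&\text{if }i>q,\end{cases}
\qquad\qquad w_{i,j}=Cx_{i,j}-x_{i,j-1}\quad\text{for }j\ge2 .
\]
We claim that the $w_{i,j}$ are independent for some tuple.

First consider only $j\le2$. For $i\le q$, take $x_{i,1}=x_i$ and $x_{i,2}=0$. For $i>q$, use Lemma~\ref{le:indep} with $f=h-q$ and $W=\spn{x_i,Bx_i:i\le q}$.

Now we lengthen the chains one step at a time. Let $W$ be the span of the independent vectors obtained so far, with $\dim W<\dim U$. Let $x_{i,j}$, $j\ge2$, be the last vector of the chain to be lengthened. If $CU\not\subset W$, we can choose $x_{i,j+1}$ with $Cx_{i,j+1}-x_{i,j}\notin W$. If $CU\subset W$, replace $x_{i,j}$ by a generic vector of $U$. This changes only $w_{i,j}$, which stays in $W$, and it preserves independence. Moreover, now $x_{i,j}\notin W$, so we may take $x_{i,j+1}=0$. This proves the claim.

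For a generic tuple, the $w_{i,j}$ are therefore independent and the $x_{i,j}$ form a basis of $U$. Define $Mx_{i,1}=0$ and $Mx_{i,j}=x_{i,j-1}$ for $j\ge2$. Then $Z$ vanishes on $N=\spn{Bx_{i,1}:i\le q}$, and $N+ZBU$ is the span of all the $w_{i,j}$. By Lemma~\ref{le:nil}, $Z$ has type $(1^q)$.

\smallskip
\emph{Case 2: there are no such vectors.} Then $a<h$. Take a maximal family $x_1,\dots,x_s\in L$ for which the $x_i$, $Bx_i$ are independent modulo $CU$; thus $s\le h-a-1$. The space $W=CU+\spn{x_i,Bx_i:i\le s}$ has dimension $a+2s$, so
\begin{equation}\label{eq:big}
\dim L-\dim W=\dim U-2a-2s\ge\dim U-2h+2\ge2 .
\end{equation}
By maximality, each $x\in L\setminus W$ satisfies $Bx\equiv\beta_xx\pmod W$ for some scalar $\beta_x$. By \eqref{eq:big}, the image of $L$ in $V/W$ has dimension at least $2$. Comparing $x$, $x'$ and $x+x'$ for $x,x'$ independent modulo $W$, we see that $\beta_x$ is a constant $\beta$. As $L\setminus W$ spans $L$, we get $(B-\beta)L\subset W$. By \eqref{eq:big} again,
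\[
\dim\{x\in L:Bx=\beta x\}\ge\dim U-2h+2 .
\]
In particular $\beta\ne0$, since $B$ is injective. Choose a subspace $S$ of dimension $\dim U-2h$ on which $C=0$ and $B=\beta$.

The maps $B$ and $C$ induce maps $\bar B,\bar C\colon U/S\to V/S$, where $\bar B$ is injective and $\rk\bar C\le h$. Let $\bar M$ and $\bar Z$ be given by Proposition~\ref{pr:core}, and let $\mu$ be the type of $\bar Z$. Since $|\mu|\le2h$, we have $\mu_i\in\{1,2\}$ for $i\le h$ and $\mu_i\le1$ for $i>h$.

Fix a nilpotent operator $J$ on $S$ of type $\sigma=(p_1-2,\dots,p_h-2)$. Consider all operators $M$ on $U$ which restrict to $J$ and induce $\bar M$. For each of them, $Z$ restricts to $-J/\beta$ on $S$ and induces $\bar Z$. Thus $\Nil(Z)$ is the preimage of $\Nil(\bar Z)$, which does not depend on $M$. Changing $M$ by a linear map $\psi\colon U/S\to S$ changes $Z$ by $-\psi\bar B^{-1}$. So the restriction of $Z$ to $\Nil(Z)$ runs through all operators with the given restriction to $S$ and the given quotient. By Lemma~\ref{le:genext}, a generic $M$ has type $\sigma+(2^h)=(p_1,\dots,p_h)$, and the corresponding $Z$ has type $\sigma+\mu$. This is of the form (2).
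\end{proof}

We return to the notation of Subsection~\ref{ss:partial}.

\begin{proof}[Proof of Theorem~\ref{th:main}~(1)]
Necessity is Proposition~\ref{pr:first}. Assume $n>k(r-1)$, and let $C$ be arbitrary. Let $\nu$ be the type of the partial operator $C|_K$, so $|\nu|\le r$. If $\nu$ has no part larger than $1$, apply Proposition~\ref{pr:complete} with $D=K$. This settles $r\le1$, so assume $r\ge3$.

We form a partition $p$ as follows. For each part $\nu_i\ge3$, include $k-1$ parts equal to $\nu_i-1$. If $\nu$ has exactly $\ell$ parts equal to $2$, include $\ell'$ further parts equal to $2$, where $0\le\ell'<k$ and $k\mid\ell+\ell'$. Then $\nu\cup p$ is admissible, all parts of $p$ are at least $2$, and
\[
|p|\le(k-1)\Bigl(\sum_{\nu_i\ge3}(\nu_i-1)+2\min\{\ell,1\}\Bigr)\le(k-1)(r-1)\le n-r .
\]
The middle inequality follows from $|\nu|\le r$ if some $\nu_i\ge3$, and from $r\ge3$ otherwise.

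Choose a subspace $U$ of dimension $|p|$ which meets the $r$-dimensional spaces $K$ and $W(C|_K)$ trivially. Then $B$ is injective on $U$. Define $M$ on $K\oplus U$ as $C$ on $K$ and as the operator of type $p$ from Theorem~\ref{th:key} on $U$. This is a partial solution. By Lemma~\ref{le:extend}~(2), $M$ has the admissible type $\nu\cup p$.

If $Z$ has type $(1^j)$, apply Proposition~\ref{pr:complete} with empty $\tau$. Otherwise, let $\tau$ consist of the numbers $\nu_i-1$ for $\nu_i\ge2$. For $\nu_i\ge3$, we group $\nu_i-1$ with the $k-1$ corresponding parts of the type of $Z$, which lie in $\{\nu_i-2,\nu_i-1\}$. The remaining $\ell$ parts of $\tau$ and the $\ell'$ corresponding parts of the type of $Z$ lie in $\{1,2\}$, and their total number is divisible by $k$. All other parts equal $1$. So the union of $\tau$ with the type of $Z$ is admissible, and Proposition~\ref{pr:complete} applies again.
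\end{proof}

\section{Coefficients of nullity two}\label{se:two}

Assume that $r=2$, $k<n$ and $3k\le2n+2$. With $c=n-k$, these inequalities read
\[
c\ge1,\qquad k-2\le2c .
\]
If the type of $C|_K$ has no part larger than $1$, then $C$ is representable by Proposition~\ref{pr:complete}. So we assume that $K$ has a basis $\kappa_1,\kappa_2$ with $C\kappa_2=\kappa_1$ and $C\kappa_1=0$. Put
\[
L=\ker C,\qquad\rho=\rk C .
\]
We first deal with large rank, small rank, and one boundary configuration.

\begin{lemma}\label{le:easy}
The operator $C$ is representable in each of the following cases:
\begin{enumerate}
\item $\rho\ge k-1$;
\item $\rho\le c$;
\item $\rho=k-2=2c$ and $CV\subset B(\ker C^2)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Choose $U$ of dimension $k-1\le n-2$ meeting $K$ and $L$ trivially. Put $M=C$ on $K$ and $M=0$ on $U$. Then $M$ has type $(2,1^{k-1})$ and $Z$ is injective, so Proposition~\ref{pr:complete} applies.

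(2) Put $M=C$ on $K+L$. Its type $(2,1^{n-\rho-1})$ has at least $k$ parts, and $Z=0$. Again Proposition~\ref{pr:complete} applies.

(3) Suppose first that $Bx\notin CV$ for some $x\in L$. Then $x\notin K$, and we can choose $U$ of dimension $k-1=\rho+1$ with $U\cap K=0$ and $U\cap L=\spn{x}$. Define $M$ as in (1). Since $\spn{Bx}+CU$ has dimension $k-1$, Lemma~\ref{le:nil} shows that $Z$ has type $(1)$, and we are done.

Now suppose that $BL\subset CV$. The space $U=\{v:Bv\in CV\}$ has dimension $\rho+2=k$ and satisfies $K+L\subset U\subset\ker C^2$. Put $M=C$ on $U$ and $M=0$ on a complement of $U$. Then $MV=CU\subset L$, so $M^2=0$, and $\rk M=k-\dim L=c$. The partial operator $Z$ vanishes on $BU=CV$, has image in $CV$, and has rank at most $n-k=c$. Extend it by zero to $V$. Both $M$ and $Z$ now have square zero, nullity at least $k$, and rank at most $c\le k$. They are $k$-th powers by Observation~\ref{ob:adm}~(3).
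\end{proof}

In the remaining range we divide the rank of $C$ between the two summands, so that each of them has nullity at least $k$.

\begin{proposition}\label{pr:middle}
If none of the cases of Lemma~\ref{le:easy} occurs, then $C$ is representable.
\end{proposition}
\begin{proof}
We have $c<\rho\le k-2\le2c$. Put $d=\rho-c$. Then $1\le d\le c$ and $2d\le\rho$, and $2d=\rho$ forces $\rho=k-2=2c$.

For a linear form $\xi$ with $\xi(\kappa_1)\ne0$, let $H=\ker(\xi\circ C^2)$. This subspace has codimension at most $1$, and
\[
K+L\subset\ker C^2\subset H,\qquad\kappa_1\notin C^2H .
\]
The forms $\xi$ in question span $V^*$, and each $H$ contains $K$. So the intersection of all the spaces $BH$ is $B(\ker C^2)$. Since case (3) of Lemma~\ref{le:easy} does not occur, we can fix $H$ such that
\begin{equation}\label{eq:H}
2d<\rho\qquad\text{or}\qquad CV\not\subset BH .
\end{equation}

For $y=(y_1,\dots,y_{d-1})\in H^{d-1}$ and $x=(x_1,\dots,x_d)\in V^d$, put
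\[
U_1=K+L+\spn{y_1,\dots,y_{d-1}},\qquad U_2=L+\spn{x_1,\dots,x_d}.
\]
We restrict to the nonempty open set of pairs $(x,y)$ for which $\kappa_2$, the $y_i$ and the $x_i$ are independent modulo $L$. Then $U_1\cap U_2=L$ and $\dim U_1=\dim U_2=k$. Define a partial solution on $U_1+U_2$ by
\[
M=C\text{ on }U_1,\qquad M=0\text{ on }U_2 .
\]
Thus $Z=0$ on $BU_1$, and $ZB=C$ on $U_2$.

\smallskip
\emph{Claim 1. For generic $y$, and then generic $x$, the type of $M$ has no part larger than $2$.}

Let $s=\dim C^2H$. If $s\ge d-1$, then generically the vectors $C^2y_i$ are independent, so $U_1\cap\ker C^2=K+L$. If $s<d-1$, then
\[
\dim(CH+K+L)/L\le s+1\le d-1,\qquad\dim H/L\ge2d-1,
\]
so generically the $y_i$ are independent modulo $CH+K+L$. In both cases,
\[
U_1\cap CH\cap\ker C^2\subset K+L .
\]
If the type of $C|_{U_1}$ had a part larger than $2$, there would be $v\in U_1\subset H$ with $Cv\in U_1$, $C^2v\ne0$ and $C^3v=0$. Then $Cv\in K+L$, so $C^2v$ is a nonzero multiple of $\kappa_1$. This contradicts $\kappa_1\notin C^2H$.

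Since $k+d\le n$, the span of generic $x_1,\dots,x_d$ meets $U_1$ and $W(C|_{U_1})$ trivially. The claim follows from Lemma~\ref{le:extend}~(2).

\smallskip
\emph{Claim 2. For generic $x$, and then generic $y$, the type of $Z$ has no part larger than $2$.}

Let $Z_2$ be the restriction of $Z$ to $BU_2$. It depends only on $x$, and its kernel is $BL$. If its type has a part larger than $2$, there are $v,w\in U_2$ with $Cv=Bw$ and $0\ne Cw\in BL$. Then $w\in U_2\setminus L$ lies in both
\[
A_1=\{w:Cw\in BL\}\qquad\text{and}\qquad A_2=\{w:Bw\in CV+BL\}.
\]
These spaces contain $L$. Let $s=\dim(CV+BL)/BL$. Then $A_1$ has codimension $s$, and $\dim A_2/L\le s+1$ because $\dim BL=\dim L-1$. If $s\ge d$, then generically $U_2\cap A_1=L$. If $s<d$, then $\dim A_2/L\le d\le\rho-d$, and generically $U_2\cap A_2=L$. So for generic $x$ there is no such $w$.

The space $W(Z_2)$ has dimension $k-1$ and contains $Cx_1$. For generic $x$ we have
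\[
\dim\bigl(BH+W(Z_2)\bigr)\ge n-\rho+2d-2=(k-1)+(d-1).
\]
Indeed, $\dim BH\ge n-3$, which suffices if $2d<\rho$; otherwise $Cx_1\notin BH$ generically, by \eqref{eq:H}. Hence, for generic $y$, the vectors $By_i$ are independent modulo $W(Z_2)$. They are also independent modulo $BU_2$, and $Z$ is obtained from $Z_2$ by sending them to zero. The claim follows from Lemma~\ref{le:extend}~(2).

\smallskip
The pairs $(x,y)$ for which the type of $M$ has a part larger than $2$ form a constructible set, and the same is true for $Z$. By the claims, neither set is dense, so we can choose a pair outside both. Then the type of $M$ has at least $\dim U_2=k$ parts, and the type of $Z$ has at least $\dim BU_1=k-2$ parts. Both $M$ and $Z$ take values in $CV$, so each type has at most $\rho\le k$ parts equal to $2$. By Observation~\ref{ob:adm}~(3), Proposition~\ref{pr:complete} applies with $\tau=(1,1)$.
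\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}~(2)]
Necessity follows from Propositions~\ref{pr:first} and~\ref{pr:second}. Sufficiency follows from the reduction at the beginning of this section, Lemma~\ref{le:easy} and Proposition~\ref{pr:middle}.
\end{proof}

\end{document}
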